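\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\SSS}{\mathcal S}
\newcommand{\MM}{\mathcal M}
\newcommand{\UU}{\mathcal U}
\newcommand{\dd}{\mathrm d}

\begin{document}

\title{Long waists near the Ma\~n\'e critical value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study periodic orbits of Tonelli Lagrangians with energy close to the Ma\~n\'e critical value, in every dimension and without genericity or hyperbolicity assumptions. If a suitable isolated piece of the Aubry set has non-zero first \v Cech cohomology, then every energy level just above the critical value contains waists of arbitrarily large period. When the fundamental group is finite, each of these levels has infinitely many periodic orbits. If the piece is one-dimensional and has no stationary point, long waists exist on both sides of the critical value and survive $C^0$-small perturbations by potentials. An example on the 3-sphere shows that long waists need not exist without a topological assumption.
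\end{abstract}

\maketitle

\section{Introduction}

The multiplicity theory for periodic orbits of Tonelli systems on surfaces rests on local minimizers of the action \cite{AMMP17,AM19,ABM21}. Their construction, and the fact that they remain local minimizers when iterated, are two-dimensional phenomena. In higher dimension there is a periodic orbit on almost every energy level \cite{Con06}, but finding more of them near or below the Ma\~n\'e critical value has usually required perturbing the system \cite{AM20,CMP24}. In this paper we replace the perturbation by a topological condition on the Aubry set.

Let $M$ be a closed connected manifold and $L:TM\to\R$ a smooth Tonelli Lagrangian, with energy $E=\partial_vL\,v-L$. The periodic orbits with energy $e$ are the non-constant critical points of the free-period action functional
\[
\SSS_e(\gamma)=\int_0^T \big(L(\gamma,\dot\gamma)+e\big)\,\dd t ,
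\]
defined on the space $\MM\cong W^{1,2}(\R/\Z,M)\times(0,\infty)$ of periodic curves of any period $T$. A \textbf{waist} is a periodic orbit that locally minimizes $\SSS_e$. It may be an iterate of a shorter orbit. Two periodic orbits are \emph{geometrically distinct} if they are not iterates of the same orbit, up to time translation, and we always count orbits in this sense. The Ma\~n\'e critical value $c(L)$ is the least $e$ such that $\SSS_e\geq0$. It satisfies $c(L)\geq e_0(L):=\max E(\cdot,0)$.

Suppose that $\pi_1(M)$ is finite and $e_0(L)<c(L)$. Asselle and Mazzucchelli \cite{AM20} found one waist on every level just above $c(L)$. They obtained infinitely many periodic orbits after adding a potential: either a generic one, or a $C^1$-small one that turns the Aubry set into a hyperbolic periodic orbit. On $S^2$, no perturbation is needed just above $c(L)$ \cite{ABM21}. It is natural to ask whether the same holds in every dimension. The levels above $c(L)$ are Finsler geodesic flows, and such flows may have only finitely many periodic orbits \cite{Kat73}.

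To state our results, let $\A\subset M$ be the projected Aubry set. It is compact and carries a Lipschitz vector field $X$ whose orbits solve the Euler--Lagrange equation with energy $c(L)$. In particular, $X$ has no zeros if $e_0(L)<c(L)$. The \emph{Mather quotient} is the metric space of static classes of $\A$, see Section~\ref{s:aubry}. We call a non-empty compact invariant set $K\subseteq\A$ \textbf{admissible} in either of the following cases:
\begin{itemize}
\item[(a)] $K=\A$, and the Mather quotient has zero one-dimensional Hausdorff measure;
\item[(b)] $K$ is \emph{transitive}, meaning that it is the $\omega$-limit set of one of its points, and \emph{isolated}, meaning that some neighborhood of $K$ contains no complete orbit of $X$ other than those in $K$.
\end{itemize}
The measure condition in (a) always holds if $\dim M\leq3$ \cite{FFR09}. It also holds if $\A$ has zero two-dimensional Hausdorff measure, or if there are at most countably many static classes, as happens for a generic potential \cite{CP02}. We write $\check H^1(K)$ for \v Cech cohomology with real coefficients.

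\begin{thm}\label{t:above}
Assume that $\A$ has an admissible subset $K$ with $\check H^1(K)\neq0$. Then there exists $\epsilon>0$ such that every energy level $e\in(c(L),c(L)+\epsilon)$ contains waists of arbitrarily large period. If $\pi_1(M)$ is finite, each of these levels contains infinitely many periodic orbits.
\end{thm}

On $S^2$ the hypothesis is automatic when $e_0(L)<c(L)$ (Remark~\ref{r:S2}), so the theorem contains the multiplicity result of \cite{ABM21} quoted above. A slightly stronger hypothesis allows us to cross the critical value.

\begin{thm}\label{t:across}
Assume that $\A$ has an admissible subset $K$, and that some closed $1$-form $\sigma$ defined near $K$ satisfies $\sigma(X)>0$ on $K$. Such a form exists whenever $K$ has topological dimension one and contains no zero of $X$. Then there exists $\epsilon>0$ with the following property. For every $U\in C^\infty(M)$ with $\|U\|_{C^0}<\epsilon$ and every $e\in(c(L)-\epsilon,c(L)+\epsilon)$, the Lagrangian $L-U$ has waists with energy $e$ and arbitrarily large period.

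If $\pi_1(M)$ is finite, $L-U$ has infinitely many periodic orbits on almost every such level, and on every such level above $c(L-U)$.
\end{thm}

With two independent cohomology classes, we need neither a condition on $\pi_1(M)$ nor an exceptional set of energies.

\begin{thm}\label{t:ranktwo}
If $K$ is transitive and isolated and $\dim\check H^1(K)\geq2$, then, for a smaller $\epsilon$, every level in Theorem~\ref{t:above} contains infinitely many geometrically distinct waists. If $K$ also satisfies the hypothesis of Theorem~\ref{t:across}, the same is true for every potential and every level in that theorem, including $e=c(L)$.
\end{thm}

The next corollary shows that the hyperbolicity used in \cite[Theorem~1.3]{AM20} is not needed, and that the Aubry set does not have to contain any periodic orbit.

\begin{cor}\label{c:thin}
Let $\pi_1(M)$ be finite and $e_0(L)<c(L)$. Assume one of the following:
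\begin{itemize}
\item[(i)] $\A$ contains a periodic orbit, possibly degenerate, that is isolated in $\A$;
\item[(ii)] $\A$ has zero two-dimensional Hausdorff measure;
\item[(iii)] $\A$ has topological dimension one, and either $\dim M\leq3$ or there are at most countably many static classes.
\end{itemize}
Then $L$ has infinitely many periodic orbits on every level just above $c(L)$, and on almost every level just below.
\end{cor}

Unlike hyperbolicity, this conclusion is $C^0$-stable.

\begin{cor}\label{c:open}
Let $\pi_1(M)$ be finite. Among the potentials $U$ with $e_0(L-U)<c(L-U)$, those for which $L-U$ satisfies the conclusion of Corollary~\ref{c:thin} contain a $C^0$-open and $C^1$-dense subset.
\end{cor}

These results do not settle the question above for every Tonelli Lagrangian. We leave open the case in which no admissible set has cohomology in degree one. That case needs a different method: Remark~\ref{r:hopf} gives a Lagrangian on $S^3$, with $e_0(L)<c(L)$, whose waists have bounded period on each supercritical level.

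The idea of the proof is to use Aubry--Mather theory for a closed 1-form that exists only near $K$. We minimize the action among loops that stay in a fixed neighborhood of $K$ and wind many times in it. The main point is that the minimizers do not touch the boundary of the neighborhood, however long they are.

Several ingredients come from earlier work. The use of the homology of neighborhoods of the Aubry set goes back to Mather's construction of connecting orbits \cite{Mat93}. Closing up recurrent arcs and then minimizing is Ma\~n\'e's argument for globally defined forms \cite[Theorem~F]{Man96}, see also \cite{CM24}. The relation between the size of the Mather quotient and chain recurrence appears in \cite{FFR09,Ber10}. The passage from long waists to infinitely many orbits follows \cite{Ban80,BK83,AMMP17}.

\subsection*{Organization of the paper}
Section~\ref{s:aubry} collects the properties of admissible sets. In Section~\ref{s:waists} we construct the waists and prove Theorem~\ref{t:ranktwo}. Section~\ref{s:mult} contains the remaining multiplicity statements.

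\section{Admissible subsets of the Aubry set}\label{s:aubry}

We refer to \cite{CI99,FFR09} for the background. Fix a Riemannian metric on $M$ and write $c=c(L)$. Curves are absolutely continuous, and $T(\gamma)>0$ denotes the duration of a loop $\gamma$.

By Fathi and Siconolfi \cite{FS04}, there is a $C^1$ critical subsolution $u$ of the Hamilton--Jacobi equation that is strict outside $\A$. Equivalently, the continuous function
\[
F(q,v):=L(q,v)+c-\dd u(q)v
\]
is non-negative and vanishes exactly on the graph of $X$. We set
\[
f(\gamma):=\int F(\gamma,\dot\gamma)\,\dd t .
\]
On loops, $\SSS_e=f+(e-c)T$. We will use three standard facts.
\begin{itemize}
\item A curve with $f=0$ is an arc of an orbit of $X$ in $\A$.
\item Outside any neighborhood of the graph of $X$, we have $F\geq r(1+|v|)$ for some $r>0$. This follows from superlinearity.
\item (Tonelli) A sequence of curves on a fixed compact interval with bounded $f$ has a uniformly convergent subsequence, and $f$ is lower semicontinuous along it. The same holds for loops whose durations lie in a compact subset of $(0,\infty)$.
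\end{itemize}

The Mather semi-distance $\delta_M(x,y)$ between $x,y\in\A$ is the infimum of $f$ over the loops through $x$ and $y$. Identifying the points at distance zero gives the Mather quotient. There is a constant $C$ such that
\begin{equation}\label{e:quadratic}
\delta_M(x,y)\leq C\,\mathrm{dist}(x,y)^2,\qquad\forall x,y\in\A,
\end{equation}
see \cite{Mat93,FFR09}. Hence (a) holds if $\A$ has zero two-dimensional Hausdorff measure.

Let $K$ be admissible. A \emph{block} for $K$ is a compact neighborhood $N\subseteq M$ of $K$, with smooth and possibly empty boundary, that contains no complete orbit of $X$ other than those in $K$. There are arbitrarily small blocks. For $x,y\in N$, let $d_N(x,y)\in[0,\infty]$ be the infimum of $f$ over the loops in $N$ through $x$ and $y$. This is a semi-distance. Going back and forth at unit speed shows that $d_N\leq C\,\mathrm{dist}_N$, where $\mathrm{dist}_N$ is the intrinsic distance of $N$.

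\begin{lem}\label{l:null}
For every block $N$, the metric quotient of $(K,d_N)$ has zero one-dimensional Hausdorff measure. In case \emph{(b)} it is a point.
\end{lem}

\begin{proof}
In case (a), the second fact above gives a positive lower bound for $f$ on the curves that start in $\A$ and leave $N$. Thus $d_N=\delta_M$ whenever $\delta_M$ is small enough.

In case (b), let $x,y\in K$ and $r>0$. Some arc of orbit in $K$ starts $r$-close to $x$, passes $r$-close to $y$, and ends $r$-close to $x$. Adding short segments produces a loop through $x$ and $y$ with $f=O(r)$. So $d_N(x,y)=0$.
\end{proof}

The group $\check H^1(K)$ is the direct limit of the de Rham groups $H^1(N)$ over the blocks $N$, and each of these is spanned by integral classes. So $\check H^1(K)\neq0$ if and only if some block carries a closed 1-form with integer periods that is not exact on any neighborhood of $K$. Such a form is detected by loops of arbitrarily small action.

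\begin{lem}\label{l:cheap}
Let $\sigma$ be a closed $1$-form on a block $N$ that is not exact on any neighborhood of $K$. For every $\eta>0$ there is a loop $\beta$ in $N$, through a point of $K$, such that $f(\beta)<\eta$ and $\int_\beta\sigma\neq0$.
\end{lem}

\begin{proof}
Assume that this fails for some $\eta$. For $x\in K$, consider the open set
\[
O_x:=\{y\in\operatorname{int}N\mid d_N(x,y)<\eta/2\}.
\]
Given $y\in O_x$, choose curves $\alpha$ from $x$ to $y$ and $\beta$ from $y$ to $x$, both in $N$, with $f(\alpha)+f(\beta)<\eta/2$. Set $\varphi(y):=\int_\alpha\sigma$. If $(\alpha',\beta')$ is another choice, the loops $\alpha*\beta'$ and $\alpha'*\beta'$ have $f<\eta$. Therefore
\[
\int_\alpha\sigma=-\int_{\beta'}\sigma=\int_{\alpha'}\sigma,
\]
and $\varphi$ is well defined. Extending $\alpha$ and $\beta$ by a short segment and its reverse shows that $\dd\varphi=\sigma$ on $O_x$.

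By Lemma~\ref{l:null}, the quotient of $(K,d_N)$ is compact and totally disconnected. Hence $K$ is a finite union of disjoint compact sets of $d_N$-diameter less than $\eta/2$. Each of them lies in some $O_x$. Choosing disjoint neighborhoods of these sets, we find that $\sigma$ is exact near $K$, a contradiction.
\end{proof}

The next lemma is the familiar fact that one-dimensional flows have cross-sections.

\begin{lem}\label{l:section}
If $K$ has topological dimension one and contains no zero of $X$, there is a closed $1$-form $\sigma$ near $K$ with $\sigma(X)>0$ on $K$.
\end{lem}

\begin{proof}
Let $x\in K$. Choose coordinates $(t,y)$ centered at $x$ in which $\dd t(X)>0$ on $K$, and set $Y:=K\cap\{t=0,\ |y|\leq r\}$ with $r$ small. The flow embeds the product of $Y$ and an interval into $K$. The product of a non-degenerate continuum and an interval has dimension at least two, so $Y$ is totally disconnected. Let $Y_0\subset\{|y|<r\}$ be a neighborhood of $x$ in $Y$ that is open and closed in $Y$.

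Take a smooth function $\chi(y)\geq0$, compactly supported in $\{|y|<r\}$, equal to $1$ near $Y_0$ and to $0$ near $Y\setminus Y_0$. Take a bump function $\psi(t)\geq0$ with $\psi(0)>0$. If the support of $\psi$ is small enough, $\psi\,\dd\chi$ vanishes near $K$. Then $\sigma_x:=\chi\psi\,\dd t$ is closed near $K$, and $\sigma_x(X)$ is non-negative on $K$ and positive at $x$. A finite sum of such forms has the required property.
\end{proof}

\begin{rem}\label{r:S2}
Let $M=S^2$ and $e_0(L)<c(L)$. Extend $X$ to a Lipschitz vector field on $S^2$. By the Poincar\'e--Bendixson theorem, $\A$ contains a closed orbit. Each of the two discs bounded by this orbit contains a zero of the extension, hence a point outside $\A$. So $\A$ separates $S^2$, and $\check H^1(\A)\neq0$ by Alexander duality.

Similarly, suppose that $\dim M=3$, $e_0(L)<c(L)$, and $\A\neq M$ is an absolute neighborhood retract. The Lefschetz theorem gives $\chi(\A)=0$. Since $\check H^3(\A)=0$, we again have $\check H^1(\A)\neq0$.
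\end{rem}

\section{Long waists}\label{s:waists}

Throughout this section, $K$ is admissible, $N$ is a block, and $\sigma$ is a closed 1-form on $N$ with integer periods that is not exact on any neighborhood of $K$. We fix $C_0$ such that $|\sigma(v)|\leq C_0(F(q,v)+1)$ over $N$. We write $m(\gamma):=\int_\gamma\sigma$.

For $V\in C^0(N)$ and $\lambda\in\R$, and for curves $\gamma$ in $N$, we define
\[
G_{V,\lambda}(\gamma):=f(\gamma)+\int V(\gamma)\,\dd t-\lambda\,m(\gamma),
\qquad
\kappa(V,\lambda):=\inf_{\text{loops in }N}\frac{G_{V,\lambda}}{T}.
\]
By superlinearity $\kappa$ is finite. It is concave in $\lambda$, hence continuous in $\lambda$. If $V=e-c-U$, the free-period action of $L-U$ at energy $e$ is given on loops in $N$ by
\begin{equation}\label{e:SG}
\SSS_e=G_{V,\lambda}+\lambda\,m .
\end{equation}

Suppose that $\|V\|_{C^0},|\lambda|\leq1$ and $\kappa(V,\lambda)\geq0$, and write $G=G_{V,\lambda}$. Fix a base point in each component of $N$, and let $w(x)$ be the infimum of $G$ over the curves in $N$ from the base point to $x$. Since $G\geq0$ on loops, $w$ is finite and vanishes at the base points. It is Lipschitz for $\mathrm{dist}_N$, with a constant independent of $(V,\lambda)$. The \emph{reduced action} of a curve $\gamma:[a,b]\to N$,
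\[
R(\gamma):=G(\gamma)-w(\gamma(b))+w(\gamma(a)),
\]
is non-negative, is additive under concatenation, and equals $G$ on loops.

\subsection{Confinement}
It is essential that the next lemma requires no upper bound on the duration.

\begin{lem}\label{l:confine}
For every open neighborhood $W\subseteq\operatorname{int}N$ of $K$ there exists $\delta\in(0,1]$ with the following property. If $\|V\|_{C^0},|\lambda|\leq\delta$ and $\kappa(V,\lambda)\geq0$, then every loop $\gamma$ in $N$ with $T(\gamma)\geq1$ and $G_{V,\lambda}(\gamma)\leq\delta$ is contained in $W$.
\end{lem}

\begin{proof}
Otherwise we find $\delta_j\to0$ and corresponding $V_j,\lambda_j,\gamma_j$ with $\gamma_j(0)\notin W$. We view $\gamma_j$ as a periodic curve on $\R$. Along a subsequence, the associated functions $w_j$ converge uniformly to a function $w$. Passing to the limit in the inequality $R\geq0$, we get
\begin{equation}\label{e:dominated}
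w(\zeta(b))-w(\zeta(a))\leq f(\zeta)\qquad\text{for all curves }\zeta:[a,b]\to N.
\end{equation}
Since $F\geq0$, the function $w$ is $1$-Lipschitz for $d_N$. By Lemma~\ref{l:null}, the compact set $w(K)\subset\R$ has measure zero.

An arc of $\gamma_j$ of duration $\ell$ is covered by at most $\ell+1$ periods, so its reduced action is at most $(\ell+1)\delta_j$. Therefore
\[
(1-C_0\delta_j)\,f(\gamma_j|_{[a,a+\ell]})\leq w_j(\gamma_j(a+\ell))-w_j(\gamma_j(a))+o(1),
\]
where $o(1)\to0$ as $j\to\infty$, uniformly in $a$ and for bounded $\ell$. By Tonelli's theorem, for any choice of times $s_j$, a subsequence of $\gamma_j(s_j+\cdot)$ converges locally uniformly to a curve $\zeta:\R\to N$. This curve realizes equality in \eqref{e:dominated} on every interval. We call such a curve \emph{calibrated}.

Along a calibrated curve $\zeta$, the function $w$ is non-decreasing and $f(\zeta)$ is finite. The limits of the translates $\zeta(t+\cdot)$ as $t\to+\infty$ thus have $f=0$. They are complete orbits of $X$ in $N$, so they lie in $K$. Hence \emph{every calibrated curve accumulates on $K$ in forward time}.

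Let $\zeta_0$ be a limit of the curves $\gamma_j$ themselves. Since $\zeta_0(0)\notin K$, it is not an orbit of $X$. So $f(\zeta_0)>0$, and $w(\zeta_0(a))<w(\zeta_0(b))$ for some $a<b$. Choose $r<r'$ with
\[
w(\zeta_0(a))<r<r'<w(\zeta_0(b)),\qquad [r,r']\cap w(K)=\varnothing .
\]
For large $j$, the periodic function $w\circ\gamma_j$ takes values above $r'$ and below $r$. It must therefore cross $[r,r']$ downwards: there are $s_j<t_j$ such that
\[
w(\gamma_j(s_j))=r',\qquad w(\gamma_j(t_j))=r,\qquad w(\gamma_j([s_j,t_j]))=[r,r'].
\]
Pass to a subsequence along which $\gamma_j(s_j+\cdot)$ converges to a calibrated curve $\zeta$ and $t_j-s_j\to\ell\in[0,\infty]$. If $\ell<\infty$, then $w(\zeta(\ell))=r<r'=w(\zeta(0))$, which contradicts monotonicity. If $\ell=\infty$, then $w(\zeta(t))\in[r,r']$ for all $t\geq0$, so $\zeta$ cannot accumulate on $K$. This is again a contradiction.
\end{proof}

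\subsection{Minimizing in a local homology class}
Let $\delta_0$ be the constant of Lemma~\ref{l:confine} for $W=\operatorname{int}N$, lowered so that $C_0\delta_0\leq1/2$. We call a pair $(V,\lambda)$ \emph{critical} if
\[
\|V\|_{C^0},|\lambda|\leq\delta_0,\qquad \kappa(V,\lambda)=0,\qquad \kappa(V,\lambda_0)>0\ \text{ for some }\lambda_0<\lambda .
\]

\begin{lem}\label{l:minimize}
Let $V=e-c-U$ with $U\in C^\infty(M)$, let $(V,\lambda)$ be critical, and write $G=G_{V,\lambda}$.
\begin{itemize}
\item[(i)] There are loops $\beta_j$ in $N$ with $G(\beta_j)\to0$ and $m(\beta_j)\to+\infty$.
\item[(ii)] Let $\beta$ be a loop in $N$ with $G(\beta)\leq\delta_0$ and $m(\beta)\geq4C_0+1$. Then $G$ attains its minimum among the loops homologous to $\beta$ in $N$. Every minimizer is a waist of $L-U$ with energy $e$ and period at least $(m(\beta)-1)/4C_0$.
\end{itemize}
\end{lem}

\begin{proof}
Every loop in $N$ satisfies
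\begin{equation}\label{e:upper}
\kappa(V,\lambda_0)\,T\leq G_{V,\lambda_0}=G+(\lambda-\lambda_0)\,m .
\end{equation}
If $G\leq\delta_0$ and $m\geq0$, we also have $f\leq\delta_0(1+T+m)$ and $m\leq C_0(f+T)$. These give
\begin{equation}\label{e:lower}
m\leq1+4C_0T .
\end{equation}

(i) Fix $\eta,\tau>0$, and cover $N$ by $k$ sets of intrinsic diameter less than $\eta$. Since $\kappa(V,\lambda)=0$, there are loops with $G/T$ arbitrarily small. By iterating them, we may take $T$ arbitrarily large as well. As $R$ is non-negative and additive, such a loop contains an arc of duration $k\tau$ with $R\leq\eta$.

Two of the $k+1$ points of this arc at the times $0,\tau,\dots,k\tau$ lie in the same set of the cover. Close the subarc between them by a unit-speed curve in $N$ of length less than $\eta$. The resulting loop has $T\geq\tau$ and $0\leq G\leq C\eta$, with $C$ independent of $\eta$ and $\tau$. Let $\eta\to0$ and $\tau\to\infty$. By \eqref{e:upper}, $m\to+\infty$ along these loops.

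(ii) On the homology class of $\beta$, the integer $m$ is constant. By \eqref{e:upper} and \eqref{e:lower}, the loops in this class with $G\leq\delta_0$ have durations in a compact subset of $[1,\infty)$, and $f$ is bounded on them. Uniform convergence preserves the homology class, so Tonelli's theorem provides a minimizer.

By Lemma~\ref{l:confine}, any minimizer $\gamma$ lies in $\operatorname{int}N$. Thus all loops that are $C^0$-close to $\gamma$, whatever their duration, lie in $N$ and are homologous to $\beta$. By \eqref{e:SG}, $\gamma$ minimizes the free-period action of $L-U$ among them. By Tonelli's regularity theorem it is a smooth periodic solution of the Euler--Lagrange equation, and varying the duration shows that its energy is $e$. It is non-constant because $m(\gamma)\neq0$. The bound on the period is \eqref{e:lower}.
\end{proof}

It remains to produce critical pairs. By Lemma~\ref{l:cheap}, there are loops with $f$ arbitrarily small and $|m|\geq1$. We consider two settings.
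\begin{itemize}
\item[(I)] In the setting of Theorem~\ref{t:above}, we replace $\sigma$ by $-\sigma$ if necessary, so that there are loops with $f$ arbitrarily small and $m\geq1$.
\item[(II)] In the setting of Theorem~\ref{t:across}, we take $N$ so small that $\sigma(X)>0$ on $\A\cap N$. After a small perturbation and a rescaling, $\sigma$ has integer periods. It is not exact near $K$, since a primitive would increase strictly along the orbits in the compact set $K$. For each small $\delta>0$ there is $r_\delta>0$ such that
\begin{equation}\label{e:positive}
F+\delta\sigma\geq r_\delta\quad\text{over }N .
\end{equation}
Indeed, $\sigma$ is positive near the graph of $X$, and $F\geq r(1+|v|)$ away from it. By \eqref{e:positive}, a loop with $f<\delta$ has $m>-1$. So here too there are loops with $f$ arbitrarily small and $m\geq1$.
\end{itemize}

\begin{lem}\label{l:critical}
For every sufficiently small $\delta>0$ there exists $\epsilon\in(0,\delta)$ with the following property. Let $V$ be a constant in $(0,\epsilon)$ in setting \emph{(I)}, or any continuous function with $\|V\|_{C^0}<\epsilon$ in setting \emph{(II)}. Then $(V,\lambda)$ is critical for some $\lambda\in(-\delta,\delta)$.
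\end{lem}

\begin{proof}
Choose a loop $\beta$ in $N$ with $f(\beta)<\delta/2$ and $m(\beta)\geq1$. If $\epsilon\,T(\beta)<\delta/2$, then $G_{V,\delta}(\beta)<0$, so $\kappa(V,\delta)<0$. In setting (I), $\kappa(V,0)\geq V>0$. In setting (II), $\kappa(V,-\delta)\geq r_\delta-\epsilon>0$ if $\epsilon<r_\delta$. The claim follows from the continuity of $\kappa(V,\cdot)$.
\end{proof}

\begin{proof}[Existence of the waists in Theorems~\ref{t:above} and \ref{t:across}]
Apply Lemma~\ref{l:critical} to $V=e-c-U$, with $U=0$ in setting (I). In setting (II), take half of its $\epsilon$. Then apply Lemma~\ref{l:minimize}(ii) to the loops of Lemma~\ref{l:minimize}(i). We obtain waists $\gamma_j$ with energy $e$ such that
\begin{equation}\label{e:waists}
G_{V,\lambda}(\gamma_j)\to0,\qquad m(\gamma_j)\to+\infty,\qquad T(\gamma_j)\to\infty .
\end{equation}
The assertion on one-dimensional sets in Theorem~\ref{t:across} is Lemma~\ref{l:section}.
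\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ranktwo}]
Choose $N$ so small that it carries a second closed form $\sigma'$ with integer periods, such that $\sigma$ and $\sigma'$ are independent in $\check H^1(K)$. For a loop $\gamma$ in $N$, set
\[
p(\gamma):=\Big(\int_\gamma\sigma,\int_\gamma\sigma'\Big)\in\Z^2 .
\]
Let $\eta>0$ be small. Lemma~\ref{l:cheap} gives a loop $\beta_1$ through a point of $K$ with $f(\beta_1)<\eta$ and $p(\beta_1)=(a,b)$, $a\neq0$. Applied to $b\sigma-a\sigma'$, it gives a loop $\beta_2$ through a point of $K$ with $f(\beta_2)<\eta$ and $p(\beta_2)$ independent of $p(\beta_1)$.

Since $d_N\equiv0$ on $K$, there is a loop $\alpha_0$ in $N$ with $f(\alpha_0)<\eta$ that passes through these two points and through a finite $\eta$-dense subset of $K$. Insert $\beta_i$ into $\alpha_0$ to obtain a loop $\alpha_i$, for $i=1,2$. The three loops $\alpha_0,\alpha_1,\alpha_2$ have $f<2\eta$, pass $\eta$-close to every point of $K$, and the vectors $p(\alpha_i)$ span $\R^2$.

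Now take $\delta$ in Lemma~\ref{l:critical} so small that Lemma~\ref{l:confine} applies with $W$ the $\eta$-neighborhood of $K$, and that $G_{V,\lambda}(\alpha_i)<3\eta$ whenever $\|V\|_{C^0},|\lambda|\leq\delta$. Fix a level $e$, the corresponding critical pair, and $G=G_{V,\lambda}$.

Assume that there are only finitely many geometrically distinct waists with energy $e$. Then infinitely many of the waists in \eqref{e:waists} are iterates of one orbit $\gamma$. It satisfies $G(\gamma)=0$ and $m(\gamma)>0$, and it lies in $W$. Choose $i$ such that $p(\alpha_i)$ is independent of $p(\gamma)$, and join $\gamma$ to $\alpha_i$ by a segment of length less than $2\eta$.

Follow $\gamma^k$, then the segment, then $\alpha_i$, and return along the segment. This loop has $G\leq C\eta$, with $C$ independent of $k$ and $\eta$. We take $\eta$ so small from the start that $C\eta\leq\delta_0$. For every large $k$, Lemma~\ref{l:minimize}(ii) then gives a waist with $p=k\,p(\gamma)+p(\alpha_i)$. These vectors are pairwise non-proportional, so the waists are geometrically distinct. This is a contradiction.
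\end{proof}

\begin{rem}\label{r:hopf}
Long waists need not exist without a topological assumption. On the round sphere $S^3$, let $X$ be the unit Hopf vector field and $L=\frac12|v-X|^2$. Then $e_0(L)=-\frac12<0=c(L)$, and $\A=S^3$ is admissible with $\check H^1(\A)=0$.

The dual Hamiltonian is $\frac12|p|^2+p(X)$, and its two summands Poisson-commute. Hence at time $\pi/r$ the flow sends all covectors of norm $r$ at a given point into a single fiber. On the level $e>0$ we have $|p|\geq r_e:=\sqrt{1+2e}-1$, so every orbit has a conjugate point within time $\pi/r_e$. A waist has no conjugate point before the end of its period. All waists with energy $e$ therefore have period at most $\pi/r_e$.
\end{rem}

\section{Multiplicity results}\label{s:mult}

We may modify $L$ from the beginning, outside a large compact subset of $TM$, so that it is fiberwise quadratic at infinity \cite[Appendix~A]{ABM21}. This does not change the dynamics on the levels under consideration. It also leaves the critical values, the Aubry set and the Mather quotient unchanged, since these depend only on a bounded sublevel of the Hamiltonian.

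The functional $\SSS_e$ is then $C^{1,1}$ on $\MM$. We use the following facts, valid in every dimension.
\begin{itemize}
\item[(P1)] A Palais--Smale sequence with bounded periods, whose action converges to a non-zero value, has a convergent subsequence. The normalized negative gradient flow is complete once it is cut off outside a compact interval of action values that does not contain $0$. See \cite[Sections~3 and 5]{Abb13}.
\item[(P2)] Let $\zeta$ be a periodic orbit with energy $e$, all of whose iterates lie on isolated critical circles. For every sufficiently large $k$, the critical circle of $\zeta^k$ has an open neighborhood $\UU$ such that the inclusion
\[
\{\SSS_e<\SSS_e(\zeta^k)\}\hookrightarrow\{\SSS_e<\SSS_e(\zeta^k)\}\cup\UU
\]
is injective on path components. See \cite[Theorem~2.6]{AMMP17} and \cite[Section~4.1]{AM19}. The property passes to smaller neighborhoods.
\end{itemize}

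The next proposition is the minimax argument of \cite{AMMP17,AM20}, arranged so that the waists need not be non-degenerate or belong to an orbit cylinder.

\begin{prop}\label{p:mult}
Let $\pi_1(M)$ be finite. There is a full measure set $J\subseteq\R$, containing $(c(L),\infty)$, with the following property. If $e\in J$ and $|\SSS_e|$ is unbounded on the waists with energy $e$, then there are infinitely many periodic orbits with energy $e$.
\end{prop}

\begin{proof}
For $\beta,\beta'$ in the same component of $\MM$, let $b(e;\beta,\beta')$ be the infimum of $\max\SSS_e$ over the paths from $\beta$ to $\beta'$. It is non-decreasing in $e$. Fix a countable dense subset $\mathcal D\subset\MM$. Let $J$ consist of $(c(L),\infty)$ and of the points at which all these functions, for $\beta,\beta'\in\mathcal D$, are differentiable. It has full measure.

Let $e\in J$ satisfy the hypothesis, and assume that there are only finitely many periodic orbits with energy $e$. Then all critical circles with non-zero action are isolated. Moreover, there is an orbit $\gamma$ with $\SSS_e(\gamma)\neq0$ such that $\gamma^n$ is a waist for infinitely many $n$. We only consider large $n$ of this kind.

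Let $k$ be the order of $\gamma$ in $\pi_1(M)$. Choose $n'=n\pm k$ so that $\SSS_e(\gamma^{n'})<\SSS_e(\gamma^n)$, and set $b:=b(e;\gamma^n,\gamma^{n'})$. We claim that
\begin{equation}\label{e:pass}
\SSS_e(\gamma^n)<b\leq\SSS_e(\gamma^n)+C,
\end{equation}
with $C$ independent of $n$. For the upper bound, concatenate $\gamma^{\min(n,n')}$ with a fixed based null-homotopy of $\gamma^k$. If the lower bound failed, $\SSS_e$ would have infimum $\SSS_e(\gamma^n)$ on the set of points at a small fixed distance from the circle of $\gamma^n$. Ekeland's principle and (P1) would give a critical point in that set, contradicting the isolation of the circle.

By \eqref{e:pass}, $|b|\to\infty$ as $n\to\infty$. For large $n$, the critical points at level $b$ therefore form a finite, possibly empty, union of circles of highly iterated orbits. Choose neighborhoods of these circles as in (P2), with disjoint closures, and let $\UU$ be their union. Choose $\beta,\beta'\in\mathcal D$ that are joined to $\gamma^n$ and $\gamma^{n'}$ respectively within $\{\SSS_e<b\}$. Then $b=b(e;\beta,\beta')$.

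Let $\delta_j\downarrow0$. We claim that there are a constant $B$ and paths $h_j$ from $\beta$ to $\beta'$ such that
\begin{equation}\label{e:struwe}
\SSS_e\circ h_j\leq b+B\delta_j,\qquad T\circ h_j\leq B\ \text{ wherever }\SSS_e\circ h_j\geq b .
\end{equation}
If $e>c(L)$, this follows from $\SSS_e\geq(e-c(L))T$. Otherwise we use Struwe's monotonicity argument \cite{Str90}. By differentiability, there are paths with $\SSS_{e+\delta_j}\circ h_j\leq b+B\delta_j$. Since $\SSS_{e+\delta_j}=\SSS_e+\delta_jT$, they satisfy \eqref{e:struwe}.

Apply to $h_j$ the time-one map of the normalized negative gradient flow, cut off outside a small interval of action values around $b$ so that $\beta$ and $\beta'$ are fixed. For large $j$, the new path lies in $\{\SSS_e<b\}\cup\UU$. Otherwise, for infinitely many $j$, some flow line starting on $h_j$ would stay in $\{b\leq\SSS_e\leq b+B\delta_j\}$ and end outside $\UU$. These flow lines have bounded periods and length tending to zero, and they contain a Palais--Smale sequence. By (P1), their endpoints would accumulate at a critical point of level $b$, which is impossible.

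Finally, split the new path into finitely many subpaths with endpoints in $\{\SSS_e<b\}$, each contained in the union of this sublevel and at most one of the chosen neighborhoods. By (P2), $\beta$ and $\beta'$ are joined within $\{\SSS_e<b\}$. This contradicts the definition of $b$.
\end{proof}

\begin{proof}[End of the proof of Theorems~\ref{t:above} and \ref{t:across}]
We apply Proposition~\ref{p:mult} to $L-U$, with $U=0$ for Theorem~\ref{t:above}. If $e>c(L-U)$, then $\SSS_e\geq(e-c(L-U))T$, so the waists \eqref{e:waists} have unbounded action. This proves Theorem~\ref{t:above} and the last assertion of Theorem~\ref{t:across}.

For the other levels, notice that
\[
\kappa(e-c-U,0)=\kappa(-U,0)+e-c
\]
vanishes for only one value of $e$. For every other $e$, the critical pair has $\lambda\neq0$. Then \eqref{e:SG} and \eqref{e:waists} give $|\SSS_e(\gamma_j)|\to\infty$, and the proposition applies whenever $e\in J$.
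\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:thin}]
Since $e_0(L)<c(L)$, the vector field $X$ has no zeros. In case (i), the periodic orbit is admissible and one-dimensional. In case (ii), $\A$ is admissible by \eqref{e:quadratic}, and it has topological dimension one by Szpilrajn's theorem \cite[Chapter~VII]{HW41}. In case (iii), $\A$ is admissible, by \cite{FFR09} when $\dim M\leq3$ and because countable sets have measure zero otherwise. In each case Theorem~\ref{t:across} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:open}]
We use the closing lemma of Figalli and Rifford \cite[Theorem~1.2]{FR15}, in the form stated in \cite[Section~4]{AM20}. It says that, among the potentials under consideration, those $U_0$ for which the Aubry set of $L-U_0$ is a single periodic orbit are $C^1$-dense.

Let $\epsilon$ be given by Theorem~\ref{t:across} for $L-U_0$. If $\|U-U_0\|_{C^0}<\epsilon$, then $|c(L-U)-c(L-U_0)|<\epsilon$. The interval of energies in that theorem is then a neighborhood of $c(L-U)$, and the conclusion holds for $L-U$.
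\end{proof}

\end{document}
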